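\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ntr}{\overline{\mathrm{tr}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ef}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Nonseparability witnesses reach the LOCC threshold of noisy bipartite gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bipartite unitary gate under white noise can be implemented by local operations and two classical messages as soon as a single nonseparability witness stops detecting it. This holds for every two-qubit gate, for every gate whose two largest operator Schmidt coefficients coincide, and for every gate outside finitely many pairs of local dimensions. In these cases we obtain the exact noise threshold for local operations and classical communication (LOCC), and no test for non-LOCC behavior tolerates more noise than the witness. In all dimensions, the witness is optimal up to a universal constant.
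\end{abstract}

\maketitle

\section{Introduction}

A device acting on two distant systems is a quantum resource when local operations and classical communication (LOCC) cannot reproduce it. This property is hard to test, and one usually tests the stronger property of nonseparability. A channel is separable exactly when its dual state is separable \cite{CDKL}, so entanglement witnesses apply \cite{MR,SS}. Sohail and Sen \cite{SS} considered a gate that acts with probability $p$ and is otherwise replaced by the completely depolarizing channel. Their witnesses detect the CNOT and Bell gates for $p>1/9$, and the square root of swap for $p>1/(1+2\sqrt5)$. They noted that the ideal goal would be to witness that a device lies outside LOCC.

The separability threshold of every unitary under this noise is known from the work of Harrow and Nielsen \cite{HN}, which builds on Vidal and Tarrach \cite{VT}. It does not determine the LOCC threshold, because separable channels need not be LOCC \cite{Bennett}. For Clifford gates the two thresholds agree, since one can prepare the separable dual state and teleport through it \cite{GC,CDKL}. Local protocols for other noisy gates appear in Ref.~\cite{DHCB}. For continuous-time dynamics there are measurement-and-feedback protocols \cite{KTM,LMC}, and these are optimal for two qubits with an Ising coupling and dephasing \cite{LP}. For a general gate, the best bound that we know follows from Chitambar \emph{et al.} \cite{CLMOW}. It leaves a factor of $(d_Ad_B)^2$ between the two thresholds, where $d_A$ and $d_B$ are the local dimensions.

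We close this gap for all two-qubit gates, for all gates with a degenerate leading operator Schmidt coefficient, and for all gates once either local dimension exceeds an absolute constant. In the remaining cases we reduce it to a universal constant. The protocols rest on the polar decomposition of a random Kraus operator. Alice measures its positive part, and Bob's measurement then selects its unitary part.

Section \ref{tools} fixes the notation, recalls the witness, and gives a criterion for building protocols. Section \ref{results} contains the theorems, their proofs, and examples. Section \ref{concl} concludes.

\section{Assembling the tools}
\label{tools}

\subsection{CJKS operators and their effects}

Let $H_A$ and $H_B$ have dimensions $d_A,d_B\ge2$, and put $N=d_A^2$ and $M=d_B^2$. Let $\cA$ be the space of operators on $H_A$, with inner product $\langle x|x'\rangle=\ntr(x^\dagger x')$, where $\ntr$ is the normalized trace. We write $|x|$ for the corresponding norm and $\|x\|$ for the operator norm, so that $\|x\|^2\le d_A|x|^2$. The space $\cB$ is defined likewise. We write $1$ for the identity on $H_A$ or $H_B$, and $I$ and $\Tr$ for the identity and the trace on $\cA$, $\cB$ or $\cA\otimes\cB$. We abbreviate $[K]=|K\rangle\langle K|$.

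A completely positive map with Kraus operators $K_i$ has the Choi-Jamio{\l}kowski-Kraus-Sudarshan (CJKS) operator $\sum_i[K_i]$. Up to a choice of basis, this is its output on halves of normalized maximally entangled states. The completely depolarizing channel $D$ corresponds to $I/(NM)$.

Define the linear \emph{effect} map by $\ef(|K\rangle\langle L|)=L^\dagger K$. It is a positive map, and a positive operator $J$ describes a channel exactly when $\ef(J)=1$. Every orthonormal basis of $\cA$ satisfies $\sum_kA_k^\dagger A_k=N1$. Let $R_a$ be the operator $x\mapsto xa$ on $\cA$. For Hermitian $a$ and $X$ we then have
\begin{equation}
\ef(R_a)=Na,\qquad \ntr\big(a\,\ef(X)\big)=\Tr(R_aX),\qquad \|\ef(X)\|\le N\|X\|.
\label{basic}
\end{equation}

\subsection{The witness}

Write a unitary $U$ in its operator Schmidt form,
\[
U=\sum_kc_kA_k\otimes B_k,\qquad c_1\ge c_2\ge\dots\ge0,\qquad\sum_kc_k^2=1,
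\]
where $\{A_k\}$ and $\{B_k\}$ are orthonormal bases. The noisy gate is $\Lambda_p=p\,U(\cdot)U^\dagger+(1-p)D$. Its CJKS state $\rho_p$ is proportional to $[U]+tI$, where $p=1/(1+NMt)$. Following Refs.~\cite{VT,HN,SS}, take
\[
W=\tfrac12\big([A_1\otimes B_2]+[A_2\otimes B_1]-|A_1\otimes B_1\rangle\langle A_2\otimes B_2|-|A_2\otimes B_2\rangle\langle A_1\otimes B_1|\big).
\]
On a product vector $x\otimes y$ with coordinates $x_k$ and $y_k$, its expectation is $\frac12|\bar x_1y_2-\bar x_2y_1|^2\ge0$. Also, $\Tr(W\rho_p)=(1-p)/(NM)-pc_1c_2$. Hence $W$ detects $\Lambda_p$ exactly when $p$ exceeds
\begin{equation}
p_*=\frac1{1+NMc_1c_2}.
\label{pstar}
\end{equation}

\subsection{Protocols from balanced branches}

A \emph{branch} is a finite sum $S=\sum_jF_j\otimes G_j$ of products of positive operators on $\cA$ and $\cB$, in which all $F_j$ have the same effect $a$. We call $a$ Alice's effect and $b=\sum_j\ef(G_j)$ Bob's effect, so that $\ef(S)=a\otimes b$. The branch is \emph{balanced} if $b$ is a multiple of $1$. A \emph{two-message protocol} is an LOCC protocol in which one party sends a message and the other replies.

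\head{Lemma 1} If $J$ is a finite sum of balanced branches and $\ef(J)=Z1$ with $Z>0$, then the channel $J/Z$ has a two-message protocol.

\head{Proof} Discard zero branches, and rescale the others so that Bob's effect is $1$ in each. Alice's effects $a_\omega$ then sum to $Z1$. She measures with Kraus operators $\sqrt{a_\omega/Z}$ and announces $\omega$. Bob applies the instrument $\{G_{\omega j}\}_j$ and announces $j$. The Kraus operators $K_i$ of $F_{\omega j}$ satisfy $\sum_iK_i^\dagger K_i=a_\omega$. So the operators $K_ia_\omega^{-1/2}$, with the inverse taken on the support, form a channel together with the projector onto $\ker a_\omega$. Alice applies this channel, and her overall map is $F_{\omega j}/Z$. \done

\medskip
For Hermitian $b$, let $\Delta(b)=\lambda_{\max}(b)-\lambda_{\min}(b)$. This seminorm vanishes on multiples of $1$. It is at most $2\|b\|$, and at most $\|b\|$ when $b\ge0$. We say that $X$ has \emph{defect at most $\eta$} if it is a finite sum of branches with $\sum_\omega\|a_\omega\|\Delta(b_\omega)\le\eta$.

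In finite dimensions, the mean of an integrable random vector lies in every convex set that contains its values. The branches with a given Alice's effect form a convex cone. So do the sums of balanced branches, and so do the pairs $(X,\eta)$ just defined. We may therefore use averages in place of finite sums.

\subsection{Gaussian and Haar averages}

A \emph{standard Gaussian} in $\cA$ is $x=\sum_kx_kA_k$, with independent complex normal coefficients of mean $0$ and $\E|x_k|^2=1$. Its matrix entries are independent with variance $d_A$. The usual bound on the norm of a Gaussian matrix \cite{Ver} gives $\E\|x\|^q\le C_qN^{q/2}$ for $q\ge1$. By Jensen's inequality, the same bound holds for a circular complex Gaussian with covariance at most $I$.

The law of $x$ is invariant under left multiplication by unitaries. Hence $x=V\sqrt a$, where $a=x^\dagger x$ and $V$ is an independent Haar unitary. We write $\E_V$ for the average at fixed $a$.

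\head{Lemma 2} Let $x=V\sqrt a$.

(i) For $K\in\cA\otimes\cB$, the partial inner product $y=\langle x|K\rangle\in\cB$ satisfies $\E_V\,y^\dagger y=\ntr_A\big(K^\dagger K(a\otimes1)\big)/N$.

(ii) For a positive operator $H$ on $\cA$,
\[
\mathrm{Var}_V\langle x|H|x\rangle\le\frac{\|a\|^2}{N^2}\left(\frac{(\Tr H)^2}{d_A-1}+2\|H\|\,\Tr H\right).
\]

\head{Proof} The second moments of $V$ give $\E_V[x]=\Sigma$, where $\Sigma=R_a/N$. That is, $\E_V\,x_j\bar x_k=\ntr(A_j^\dagger A_ka)/N$. Writing $K=\sum_jA_j\otimes K_j$, we have $y^\dagger y=\sum_{jk}x_j\bar x_kK_j^\dagger K_k$, and (i) follows.

For (ii), let $Z$ have independent complex Gaussian entries of variance $1/d_A$. Let $\Pi_\pm$ be the symmetric and antisymmetric projectors on $H_A\otimes H_A$. Schur orthogonality and Wick's formula give, up to a common normalization,
\[
\E[V\otimes V]=\sum_\pm\frac{2\,\Pi_\pm\otimes\Pi_\pm}{d_A(d_A\pm1)},\qquad
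\E[Z\otimes Z]=\sum_\pm\frac{2\,\Pi_\pm\otimes\Pi_\pm}{d_A^2}.
\]
The first operator is at most $d_A/(d_A-1)$ times the second. The Gaussian $Z\sqrt a$ has covariance $\Sigma$. With $\mu=\Tr(H\Sigma)=\E_V\langle x|H|x\rangle$, we obtain
\[
\E_V\langle x|H|x\rangle^2\le\frac{d_A}{d_A-1}\big(\mu^2+\Tr(H\Sigma H\Sigma)\big).
\]
Now use $\mu\le\|\Sigma\|\Tr H$ and $\Tr(H\Sigma H\Sigma)\le\|\Sigma\|^2\|H\|\Tr H$. \done

\section{The LOCC threshold of noisy gates}
\label{results}

\head{Theorem 1} There is an absolute constant $d_0$ with the following property. Let $U$ be a bipartite unitary, and assume at least one of
\[
\text{(a) } c_1=c_2,\qquad\text{(b) } d_A=d_B=2,\qquad\text{(c) }\max(d_A,d_B)\ge d_0.
\]
Then the following are equivalent:
\begin{enumerate}
\item $\Lambda_p$ has a two-message protocol;
\item $\Lambda_p$ is a limit of LOCC channels;
\item $\Lambda_p$ is separable;
\item $\Tr(W\rho_p)\ge0$;
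\item $p\le p_*$.
\end{enumerate}

Each item implies the next, since the separable channels form a closed set that contains LOCC. The channel $D$ is local, and product gates are trivial. By Lemma 1, it is therefore enough to write $[U]+c_1c_2I$ as a sum of balanced branches when $c_2>0$. We do this for the three cases in turn.

One message in a fixed direction never suffices for a nonproduct $U$ and $p>0$. If only Alice speaks, then $U^\dagger(X\otimes1)U=\phi(X)\otimes1$ for all $X$. The automorphism $\phi$ is inner, and so $U$ is a product.

\head{The Gaussian protocol} Case (a) follows from a result on arbitrary channels.

\head{Theorem 2} Let $\Lambda$ be a channel on $H_A\otimes H_B$ with CJKS state $\rho$, and let $\rho_B=\Tr_{\cA}\rho$. Then $p\Lambda+(1-p)D$ has a two-message protocol whenever $p\le1/(1+NM\|\rho_B\|)$.

\head{Proof} Let $\rho=\sum_i[K_i]$ and $t\ge\|\rho_B\|$. For a standard Gaussian $x\in\cA$, put
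\[
y_i=\langle x|K_i\rangle,\qquad\Phi(x)=\sum_i[y_i]+tI-\rho_B\ge0.
\]
Wick's formula gives $\E\,[x]\otimes[y_i]=[K_i]+I\otimes\Tr_{\cA}[K_i]$. Hence $\E\,[x]\otimes\Phi(x)=\rho+tI$.

For fixed $a$, the operator $\E_V\,[x]\otimes\Phi(x)$ is a branch with Alice's effect $a$. We have $\sum_iK_i^\dagger K_i=1$ and $\ef(\rho_B)=1$. By Lemma 2(i), Bob's effect is $(\ntr(a)/N+tM-1)1$. Every such branch is balanced, and Lemma 1 applies. \done

\medskip
For a unitary, $\|\rho_B\|=c_1^2$, which proves case (a). For any channel, $\|\rho_B\|\le1$, so the weight $p=1/(1+NM)$ always gives an LOCC channel. Ref.~\cite{CLMOW} shows that this weight gives a separable channel, and its LOCC protocol needs a weight that is $NM$ times smaller. Our weight is optimal within a factor of two whenever a gate with $c_1=c_2=1/\sqrt2$ exists, for example when $d_A$ is even.

\head{Two-qubit gates} Local unitaries before and after the gate leave $D$ unchanged. We may therefore use the canonical form $U=\sum_{k=0}^3u_k\sigma_k\otimes\sigma_k$ \cite{KC}. Put $e_0=1$ and $e_k=i\sigma_k$ for $k\ge1$, and write
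\[
U=\sum_k\gamma_k\,e_k\otimes f_k,\qquad\gamma_k=|u_k|,
\]
where $f_k$ is $\sigma_k$ times a phase. The $\gamma_k$ are the Schmidt coefficients in some order. Let $\gamma=\sum_k\gamma_k$, $|jk\rangle=|e_j\otimes f_k\rangle$ and $[jk]=|jk\rangle\langle jk|$.

First take independent uniform signs $\epsilon_k$, and set $x=\sum_k\epsilon_k\sqrt{\gamma_k}\,e_k$ and $y=\sum_k\epsilon_k\sqrt{\gamma_k}\,f_k$. Then
\[
S_1=\E[x\otimes y]=[U]+\sum_{j<k}\gamma_j\gamma_k\big[|jk\rangle+|kj\rangle\big].
\]
Here $x^\dagger x=\gamma1$ for all signs, and $\E\,y^\dagger y=\gamma1$. So $S_1$ is a balanced branch.

Next we use sums of two Pauli operators, of the kind that occur in gate cutting \cite{MF}:
\begin{align*}
S_2&=\frac12\sum_{j<k}\sum_\pm\gamma_j\gamma_k\,[e_j\pm ie_k]\otimes[f_j\mp if_k]\\
&=\sum_{j<k}\gamma_j\gamma_k\Big(\big[|jj\rangle+|kk\rangle\big]+\big[|jk\rangle-|kj\rangle\big]\Big).
\end{align*}
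Adding the two gives
\[
\frac{S_1+S_2}2=[U]+\frac12\sum_j\gamma_j(\gamma-2\gamma_j)[jj]+\sum_{j\ne k}\gamma_j\gamma_k[jk].
\]

We claim that all coefficients in the last two sums are at most $c_1c_2$. This is clear for $j\ne k$. For the first sum, let $g_1\ge g_2\ge g_3$ be the three coefficients other than $\gamma_j$, so that $\gamma-2\gamma_j=g_1+g_2+g_3-\gamma_j$. If $\gamma_j\ge g_3$, then $\gamma_j(\gamma-2\gamma_j)\le\gamma_j(g_1+g_2)\le2c_1c_2$. Otherwise we use that $z(g_1+g_2+g_3-z)$ increases on $[0,g_3]$, which gives the bound $g_3(g_1+g_2)\le2c_1c_2$.

Thus $[U]+c_1c_2I$ equals $(S_1+S_2)/2$ plus a nonnegative combination of the $[jk]$. Each $[jk]$ is a product unitary, and hence a balanced branch.

It remains to balance $S_2$. Suppose that $\sigma_j\sigma_k\propto\sigma_l$. Then $[e_j\pm ie_k]$ has effect $2(1+\lambda\sigma_l)$ with $\lambda\in\{1,-1\}$, and $[f_j\mp if_k]$ has effect $2(1+\mu\sigma_l)$ with $\mu$ real. Reversing the sign reverses both $\lambda$ and $\mu$. Collecting the terms with the same $l$ and $\lambda$, we obtain six branches, with effects
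\[
(1+\lambda\sigma_l)\otimes(\kappa_l1+\lambda\mu_l\sigma_l).
\]
Their total effect is $2\sum_l(\kappa_l1+\mu_l\sigma_l\otimes\sigma_l)$. The effects of $[U]+c_1c_2I$, of $S_1$ and of every $[jk]$ are multiples of $1$. This forces $\mu_l=0$, and case (b) is proved. \done

\head{Absorbing a small defect} When $c_1>c_2$, we will modify the Gaussian protocol, and its branches will be only nearly balanced. We cannot repair them with extra white noise, as that would move the threshold. Instead we use the part of the noise that is orthogonal to $A_1$ and $B_1$. Put
\[
P=[A_1],\quad Q=I-P,\quad P'=[B_1],\quad Q'=I-P',\quad\alpha=A_1^\dagger A_1,\quad\beta=B_1^\dagger B_1.
\]
An operator $X$ is \emph{supported in} $Q$ if $X=QXQ$. From here on, $C$ denotes an absolute constant that may change from line to line.

\head{Lemma 3} (i) Every $a\ge0$ is the effect of a positive operator $F_a$ supported in $Q$, with $\|F_a\|\le2\|a\|/N$.

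(ii) There is a linear map $T$ from Hermitian operators on $H_A$ to Hermitian operators supported in $Q$ such that
\[
\ef(T(a))=a,\qquad T(\ef(Q))=Q,\qquad\|T(a)\|\le C\|a\|/N.
\]
If $d_A\ge9$, then also $T(1)\ge Q/(2N)$.

The same statements hold on Bob's side, where we write $F'_b$ and $T'$.

\head{Proof} (i) Let $a=\sum_i\lambda_i|\varphi_i\rangle\langle\varphi_i|$ be a spectral decomposition. For each $i$, choose $d_A-1$ orthonormal vectors $\chi_{il}$ orthogonal to $A_1\varphi_i$. Take the Kraus operators $\sqrt{\lambda_i/(d_A-1)}\,|\chi_{il}\rangle\langle\varphi_i|$. In $\cA$ they are orthogonal to $A_1$ and to each other, and their squared norms are $\lambda_i/(d_A(d_A-1))\le2\|a\|/N$.

(ii) For Hermitian $z$, define
\[
\Psi(z)=\ef(QR_zQ)=Nz-z\alpha-\alpha z+\ntr(\alpha z)\alpha.
\]
By Eq.~(\ref{basic}), $\ntr(z\Psi(z))=\Tr(QR_zQ)^2$. So $\Psi(z)=0$ implies $QR_zQ=0$. By interlacing, $R_z$ then has at most one positive and one negative eigenvalue. All its eigenvalues have multiplicity at least $d_A\ge2$, so $z=0$. Thus $\Psi$ is invertible, and we set $T(a)=QR_{\Psi^{-1}(a)}Q$. The first two identities follow, because $\Psi(1)=\ef(Q)$.

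Since $\|\alpha\|\le d_A$ and $\ntr\,\alpha=1$, we have $\|\Psi(z)/N-z\|\le3\|z\|/d_A$. For $d_A\ge9$, the Neumann series gives $\|N\Psi^{-1}(a)-a\|\le\|a\|/2$, which yields both inequalities. For $d_A\le8$, the norm of $\Psi^{-1}$ is bounded by compactness of the set of unit vectors $A_1$. \done

\head{Lemma 4} There is an absolute constant $\varepsilon>0$ with the following property. Let $d_B\ge9$, and suppose that
\[
J=X+\delta\,Q\otimes Q'+\sum_iX_i\otimes Y_i,\qquad\ef(J)\propto1.
\]
Here $X$ has defect at most $\eta$, and the $X_i$ and $Y_i$ are Hermitian and supported in $Q$ and $Q'$, respectively. If
\[
\frac\eta{NM}+\sum_i\|X_i\|\|Y_i\|\le\varepsilon\delta,
\]
then $J$ is a sum of balanced branches.

\head{Proof} A branch of $X$ with effects $a$ and $b$ becomes balanced when we add $F_a\otimes F'_f$, where $f=\lambda_{\max}(b)1-b$. By Lemma 3(i), $\|F_a\|\|F'_f\|\le4\|a\|\Delta(b)/(NM)$. We make these additions, and include their negatives among the terms $X_i\otimes Y_i$. It remains to treat
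\[
J_0=\delta\,Q\otimes Q'+\sum_iX_i\otimes Y_i,\qquad\nu=\sum_i\|X_i\|\|Y_i\|\le4\varepsilon\delta.
\]
The operator $J-J_0$ is a sum of balanced branches. Hence $\ef(J_0)=z\otimes1$ for some Hermitian $z$.

Put $\hat X_i=T(\ef(X_i))$, $\hat Y_i=T'(\ef(Y_i))$ and $G=T'(1)$. Then $\|\hat X_i\|\le C\|X_i\|$ and $\|\hat Y_i\|\le C\|Y_i\|$. Applying $T\otimes T'$ to $\ef(J_0)=z\otimes1$ gives $\delta\,Q\otimes Q'+\sum_i\hat X_i\otimes\hat Y_i=T(z)\otimes G$. Therefore
\begin{equation}
J_0=T(z)\otimes G+\sum_i\Big(X_i\otimes(Y_i-\hat Y_i)+(X_i-\hat X_i)\otimes\hat Y_i\Big).
\label{split}
\end{equation}
Taking Bob's normalized trace of $\ef(J_0)$ and applying $T$, we also find
\[
T(z)=\delta(M-1)Q+\sum_i\ntr\big(\ef(Y_i)\big)\hat X_i\ge\big(\delta(M-1)-CM\nu\big)Q.
\]

Each product in the sum in Eq.~(\ref{split}) has the form $X'\otimes Y'$, with $\ef(X')=0$ or $\ef(Y')=0$. Scale it so that $\|X'\|=1$, and put $\kappa=2M\|Y'\|$. Since $G\ge Q'/(2M)$, all factors on the right of
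\[
\kappa\,Q\otimes G+X'\otimes Y'=\frac12\sum_\pm(Q\pm X')\otimes(\kappa G\pm Y')
\]
are positive. If $\ef(Y')=0$, each of the two terms is a balanced branch. If $\ef(X')=0$, the two terms together form one balanced branch.

The numbers $\kappa$ add up to at most $CM\nu$. What is left of $J_0$ is $(T(z)-\sum\kappa\,Q)\otimes G$. Its first factor is positive when $\varepsilon$ is small enough. As $\ef(G)=1$, it is then a balanced branch too. \done

\head{The tilted Gaussian protocol} Name the parties so that $d_A\le d_B$, and write $d=d_B$. Put
\[
r=\frac{c_1}{c_2},\qquad\tau_k=\frac{c_k}{c_2}\le1\quad(2\le k\le N),\qquad e=A_1\otimes B_1,\qquad v=\sum_{k\ge2}\tau_kA_k\otimes B_k.
\]
Then $U=c_2(re+v)$. After division by $c_2^2$, the operator to be decomposed is
\[
J=[re+v]+rI.
\]

Let $S'=\sum_{k\ge2}\tau_k^2[B_k]\le Q'$, and $L=\ef(S')$. With $m=\min(M,Nd)$, we have $0\le L\le m1$. Taking Alice's normalized trace of $U^\dagger U=1$ gives
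\begin{equation}
r^2\beta+L=c_2^{-2}1,\qquad c_2^{-2}\le r^2+N.
\label{unit}
\end{equation}
Since $\ntr\,\beta=1$, this identity and its counterpart on Alice's side imply
\begin{equation}
\Delta(\beta)\le m/r^2,\qquad\|\beta\|\le1+m/r^2,\qquad\|\alpha\|\le1+N/r^2.
\label{flat}
\end{equation}

Write a standard Gaussian as $x=x_1A_1+g$, with $g\perp A_1$, and define
\[
\theta=|x_1|^2,\qquad h=\sum_{k\ge2}\tau_k\bar x_kB_k,\qquad y=\langle x|e+v\rangle=\bar x_1B_1+h,\qquad\Phi(x)=[y]+Q'-S'\ge0.
\]
The effect of $\Phi(x)$ is
\begin{equation}
b(x)=y^\dagger y+M1-\beta-L.
\label{bx}
\end{equation}
For $s\ge1$, we tilt the law of $x$ by the density $w=\theta^{s-1}/\Gamma(s)$. This leaves $g$ unchanged and independent of $x_1$. It gives $\E\,w\theta=s$ and $\E\,w\theta^2=s(s+1)$.

In the expansion $x\otimes y=(\theta e+g\otimes h)+x_1A_1\otimes h+\bar x_1\,g\otimes B_1$, averaging over the phase of $x_1$ removes the cross terms between the three summands. Wick's formula for $g$ then gives
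\[
\E\,w[x\otimes y]=s(s+1)[e]+s\big(|e\rangle\langle v|+|v\rangle\langle e|\big)+[v]+(sP+Q)\otimes S'+sQ\otimes P'.
\]
Adding $\E\,w[x]\otimes(Q'-S')=(sP+Q)\otimes(Q'-S')$, we obtain
\begin{equation}
\Omega_s:=\E\,w[x]\otimes\Phi(x)=[se+v]+sI-(s-1)\,Q\otimes Q'.
\label{omega}
\end{equation}
Consequently, for $1\le s\le r$,
\begin{equation}
J=\frac rs\,\Omega_s+r(r-s)[e]+\Big(r-\frac rs\Big)Q\otimes Q'-\Big(\frac rs-1\Big)[v].
\label{decomp}
\end{equation}
We need two estimates of the defect, one for large $r$ and one for bounded $r$.

\head{Lemma 5} Let $s=\min(r,N^2d)$. The sum of the first two terms in Eq.~(\ref{decomp}) has defect at most $CrNM(1/s+1/\sqrt d)$. The last term has the form $\sum_iX_i\otimes Y_i$ required in Lemma 4, with $\sum_i\|X_i\|\|Y_i\|\le r/d$.

\head{Proof} We treat each $x$ as a separate branch. The defect of $\Omega_s$ is then at most $\E\,w\|x\|^2\Delta(b(x))$. By Eqs.~(\ref{flat}) and (\ref{bx}),
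\[
\|x\|^2\le2\theta\|\alpha\|+2\|g\|^2,\qquad
\Delta(b(x))\le\frac{\theta m}{r^2}+4\sqrt{\theta\|\beta\|}\,\|h\|+\|h\|^2+2m.
\]
The Gaussian norm bound gives $\E\|g\|^4\le CN^2$ and $\E\|h\|^4\le CM^2$. The inequality $\|h\|^2\le d|g|^2$ also gives $\E\|h\|^4\le CN^2d^2$. Thus $\E\|h\|^4\le Cm^2$.

Now use $\E\,w\theta^2\le2s^2$, $s\le r$ and Eq.~(\ref{flat}). In the $L^2$ norm of the tilted law, $\|x\|^2$ is at most $C(s+N)$, and $\Delta(b(x))$ is at most $C(m+\sqrt{sm})$. By the Cauchy-Schwarz inequality, the defect of $(r/s)\Omega_s$ is at most $CrNM$ times
\[
\Big(\frac1N+\frac1s\Big)\frac{m+\sqrt{sm}}M
=\frac m{NM}+\frac m{sM}+\frac{\sqrt{sm}}{NM}+\frac{\sqrt m}{\sqrt s\,M}
\le\frac1d+\frac1s+\frac1{\sqrt d}+\frac1d.
\]
The term $r(r-s)[e]$ is a single branch. Its defect is at most $r^2\|\alpha\|\Delta(\beta)\le NM\le rNM/s$.

The last term of Eq.~(\ref{decomp}) vanishes unless $s=N^2d$. We have
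\[
[v]=\sum_{j,k\ge2}\tau_j\tau_k\,|A_j\rangle\langle A_k|\otimes|B_j\rangle\langle B_k|.
\]
Pairing $(j,k)$ with $(k,j)$ and taking Hermitian and anti-Hermitian parts writes this as a sum of products of Hermitian operators. The products of their norms add up to at most $N^2$. Finally, $(r/s)N^2=r/d$. \done

\head{Lemma 6} For each $r_0>1$ there is a constant $C_0$, depending only on $r_0$, such that $\Omega_r$ has defect at most $C_0(r-1)NM/\sqrt d$ whenever $1\le r\le r_0$.

\head{Proof} In this proof $s=r$, and $C_0$ may change from line to line. We now group the terms by $a=x^\dagger x$, using the branches $\E_V\,w[x]\otimes\Phi(x)$. Put $z_a=\E_V\,y^\dagger y$. Bob's effect in the branch $a$ is
\begin{equation}
b_a=(\E_Vw)\,(z_a+M1-\beta-L)+\E_V\,(w-1)(y^\dagger y-z_a).
\label{ba}
\end{equation}

We begin with the first term. Equation (\ref{unit}) gives $\Delta(\beta+L)=(r^2-1)\Delta(\beta)\le(r^2-1)d$. For $u=e+v$, the unitarity of $U=c_2(u+(r-1)e)$ reads
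\[
u^\dagger u=c_2^{-2}1-(r-1)(u^\dagger e+e^\dagger u)-(r-1)^2e^\dagger e.
\]
With $\tau_1=1$,
\[
\ntr_A\big(u^\dagger e(a\otimes1)\big)=\Big(\sum_k\tau_k\langle A_k|A_1a\rangle B_k^\dagger\Big)B_1.
\]
This operator has norm at most $\sqrt d\,|A_1a|\sqrt d\le d\|a\|$. The term with $e^\dagger u$ is its adjoint. The term with $e^\dagger e$ is $\ntr(\alpha a)\beta$, whose norm is also at most $d\|a\|$. Lemma 2(i) now gives $\Delta(z_a)\le2(r^2-1)d\|a\|/N$.

For the second term, fix a unit vector $\xi\in H_B$. Then $\langle\xi|y^\dagger y|\xi\rangle=\langle x|H|x\rangle$ for a positive operator $H$ on $\cA$. Since $\|y\|^2\le d|x|^2$, we have $\|H\|\le d$. By Eq.~(\ref{unit}),
\[
\Tr H=\langle\xi|\beta+L|\xi\rangle\le c_2^{-2}\le C_0N.
\]
Because $d_A\le d$, Lemma 2(ii) bounds the variance of $\langle x|H|x\rangle$ by $C_0d^3\|a\|^2/N^2$, uniformly in $\xi$. By the Cauchy-Schwarz inequality, the second term of Eq.~(\ref{ba}) has norm at most
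\[
C_0\,d^{3/2}\,\frac{\|a\|}N\,\big(\E_V(w-1)^2\big)^{1/2}.
\]

The function $\E(w-1)^2=\Gamma(2r-1)/\Gamma(r)^2-1$ is analytic and nonnegative for $r>1/2$, and it vanishes at $r=1$. It is therefore at most $C_0(r-1)^2$ on $[1,r_0]$. We also have $\E\|a\|^4\le CN^4$. One more use of the Cauchy-Schwarz inequality gives
\[
\E\,\|a\|\Delta(b_a)\le C_0(r-1)\big(dN+d^{3/2}N\big)\le C_0(r-1)NM/\sqrt d.
\]
This is the claimed bound. \done

\head{Proof of case (c)} Let $\varepsilon$ and $C$ be the constants of Lemmas 4 and 5. Fix $r_0\ge2$ with $C/r_0\le\varepsilon/4$, and let $C_0$ be given by Lemma 6. Choose $d_0\ge\max(9,r_0)$ so that
\[
(C+1)/\sqrt{d_0}\le\varepsilon/4,\qquad C_0/\sqrt{d_0}\le\varepsilon,
\]
and let $d\ge d_0$.

If $r\le r_0$, then Eq.~(\ref{omega}) gives $J=\Omega_r+(r-1)\,Q\otimes Q'$. By Lemma 6, Lemma 4 applies with $\delta=r-1$.

If $r>r_0$, use Eq.~(\ref{decomp}) with $s=\min(r,N^2d)\ge r_0$. Then $\delta=r-r/s\ge r/2$. By Lemma 5,
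\[
\frac\eta{NM}+\sum_i\|X_i\|\|Y_i\|\le r\Big(\frac C{r_0}+\frac{C+1}{\sqrt d}\Big)\le\frac{\varepsilon r}2\le\varepsilon\delta,
\]
and Lemma 4 applies again. In both cases $J$ is a sum of balanced branches. This completes the proof of Theorem 1. \done

\head{The remaining dimensions} The same decomposition gives a bound that needs no hypothesis on the gate or on the dimensions.

\head{Theorem 3} There is an absolute constant $C$ such that, for every bipartite unitary, $\Lambda_p$ has a two-message protocol whenever $p\le1/(1+CNMc_1c_2)$.

\head{Proof} Assume $c_2>0$, and use Eq.~(\ref{decomp}) with $s$ as in Lemma 5. The third term is a branch with defect at most $rNM$. For Hermitian $X'$ and $Y'$ of norm one, the operator
\[
I+X'\otimes Y'=\frac12\sum_\pm(I\pm X')\otimes(I\pm Y')
\]
has defect at most $4NM$. Together with Lemma 5, this shows that $J+rI$ has defect at most $C_1rNM$, for an absolute constant $C_1$.

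Balance each of its branches by adding $R_a\otimes R_f/(NM)$, where $f=\lambda_{\max}(b)1-b$. The sum $\Xi$ of these additions satisfies $\Xi\le C_1rI$. The positive operator $C_1rI-\Xi$ is right multiplication by an operator on $H_A\otimes H_B$. Its effect has the form $z\otimes1$, because $J+rI+\Xi$ is a sum of balanced branches and $\ef(J)\propto1$. By Eq.~(\ref{basic}), it equals $R_z\otimes I/(NM)$, which is a balanced branch. Hence $J+(1+C_1)rI$ is a sum of balanced branches, and Lemma 1 applies. \done

\head{The CNOT, Bell, and square root of swap gates} The CNOT and Bell gates have $c_1=c_2=1/\sqrt2$, so they are LOCC exactly for $p\le1/9$. Both are Clifford gates, and this also follows from teleportation.

The square root of swap is not a Clifford gate. It has $c_1=\sqrt{10}/4$ and $c_2=c_3=c_4=\sqrt2/4$. By case (b), it is LOCC exactly for $p\le1/(1+2\sqrt5)$, which is the value at which the witness of Ref.~\cite{SS} stops detecting it. In the protocol, Alice begins by doing nothing or by measuring one Pauli observable.

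\head{Gates in higher dimensions} A gate on $\mathbb C^d\otimes\mathbb C^d$ with all $d^2$ Schmidt coefficients equal is called dual-unitary. By case (a), every such gate has the LOCC threshold $1/(1+d^2)$, for every $d$. Case (a) also covers the tensor product of an arbitrary gate with a CNOT, and case (c) covers all gates on sufficiently many qubits.

\section{Conclusion}
\label{concl}

A nonseparability witness certifies that a noisy gate is not LOCC, but its failure to detect a gate need not mean that a local protocol exists. We have shown that under white noise it does mean this, for the gates of Theorem 1. For $p\le p_*$, two classical messages reproduce the noisy gate exactly. No other test can therefore certify it as non-LOCC, whatever entangled inputs or number of uses it is allowed.

We have not computed $d_0$, and the value given by the proof is very large. Exact equality of the thresholds remains open for gates with $c_1>c_2$ in the finitely many pairs of dimensions, other than two qubits, with $\max(d_A,d_B)<d_0$. There, Theorems 2 and 3 place the LOCC threshold between $1/(1+NMc_1\min(c_1,Cc_2))$ and $p_*$.

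\end{document}
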